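\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\Horn}{\mathsf{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\intr}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite termination for truncated moment problems]
{Finite termination of the semidefinite algorithm for
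$\A$-truncated $K$-moment problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A\subseteq\N^n$ be a finite set of degree $m$, and let $K$ be a compact
semialgebraic set whose active constraints have linearly independent gradients.
Nie's algorithm for the $\A$-truncated $K$-moment problem minimizes a random sum
of squares $R$, of degree $d>m$, over a hierarchy of semidefinite relaxations,
and it stops when a flat extension of the given vector $y$ appears.
Termination was known only under hypotheses on an unknown optimal dual
polynomial. We prove that these hypotheses are not needed:
i) if $d\ge m+2$, then for every $y$ in the relative interior of the moment cone
the algorithm stops with probability one;
ii) if $d=m+1$, the same holds for almost all such $y$;
iii) on the boundary, it is enough that the dual problem attains its optimum.
The boundary is a true exception. We give a $5\times5$ completely positive matrix
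on which the algorithm, with probability one, never stops.
We also answer a question of Huang, Nie and Yuan on generalized moment problems.
Under their standing assumptions, finite convergence is generic when the
objective has higher degree than the moment constraints, and it can fail on an
open set of data when the degrees are equal.
\end{abstract}

\keywords{truncated moment problem, flat extension, finite convergence,
Moment-SOS hierarchy, completely positive matrices}
\subjclass[2020]{44A60, 90C22, 90C23, 14P10}

\maketitle

\section{Introduction}

Let $\A\subseteq\N^n$ be a finite set, let $m:=\max\{|\alpha|:\alpha\in\A\}$, and
let $\re[x]_\A$ be the span of the monomials $x^\alpha$ with $\alpha\in\A$. Let
\begin{equation}\label{df:K}
K:=\{x\in\re^n:\ h(x)=0,\ g(x)\ge0\}
\end{equation}
be nonempty and compact, where $h=(h_1,\dots,h_{m_1})$ and
$g=(g_1,\dots,g_{m_2})$ are tuples of polynomials. For $y\in\re^\A$, write
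$meas(y,K)$ for the set of finite nonnegative Borel measures $\mu$ on $K$ with
$y_\alpha=\int x^\alpha\,d\mu$ for all $\alpha\in\A$. The vectors $y$ that have
such a representing measure form the \emph{moment cone} $\sR_\A(K)$.
The $\A$-truncated $K$-moment problem asks us to decide whether
$y\in\sR_\A(K)$, and to produce a representing measure if so. Its instances
include the decomposition of completely positive matrices and of sums of even
powers of linear forms.

Nie \cite{Nie14} introduced a randomized semidefinite algorithm for this
problem. It stopped after finitely many steps in every experiment reported there.
This paper explains that behaviour, and shows where it breaks down.

\subsection{The semidefinite algorithm}

Fix $\rho>0$ with $\|x\|_2\le\rho$ on $K$, and put $g_B:=(g,\rho^2-\|x\|_2^2)$.
Fix an even degree $d>m$ and a polynomial $R$ in the cone $\Sigma_{n,d}$ of sums
of squares of degree at most $d$. The algorithm is built on the primal-dual pair
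\begin{gather}
\min\ \int R\,d\mu\quad\text{s.t.}\quad \mu\in meas(y,K),\label{P}\\
\max\ \ip{p}{y}\quad\text{s.t.}\quad p\in\re[x]_\A,\quad R-p\ge0\text{ on }K,
\label{D}
\end{gather}
where $\ip{p}{y}:=\sum_\alpha p_\alpha y_\alpha$.
Let $I_{2k}(h)$ and $Q_k(g_B)$ be the ideal of $h$ and the quadratic module of
$g_B$, truncated at degree $2k$. Let $\cC_k\subseteq\re^{\N^n_{2k}}$ be the dual
cone of $I_{2k}(h)+Q_k(g_B)$. The relaxation of \eqref{P} of order $k$ is the
semidefinite program\footnote{In \cite{Nie14} the equations $h=0$ are imposed
through localizing matrices. The resulting cone contains $\cC_k$, and its
truncation lies in $\cC_{k-1}$. Our results hold for both conventions.}
\begin{equation}\label{SDR}
\min\ \ip{R}{w}\quad\text{s.t.}\quad w|_\A=y,\quad w\in\cC_k .
\end{equation}

In this paper, \emph{the algorithm} means \cite[Algorithm~4.2]{Nie14}. It draws
$R$ at random and solves \eqref{SDR} for increasing $k$. If \eqref{SDR} is
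infeasible, it stops and reports $y\notin\sR_\A(K)$. If the computed minimizer
$w$ has a flat truncation $w|_{2t}$ with $2t\ge m$ (see Section~\ref{ssec:flat}),
it stops and returns the measure of $w|_{2t}$. The default degree is the smallest
even $d>m$. As in \cite{Nie14}, the analysis assumes that semidefinite programs
and ranks are computed exactly.

\subsection{Earlier work on finite convergence}

Call $\re[x]_\A$ \emph{$K$-full} if it contains a polynomial that is positive on
$K$. In that case the algorithm stops for every $y\notin\sR_\A(K)$
\cite[Theorem~5.5(i)]{Nie14}. For $y\in\sR_\A(K)$ and generic $R$, it converges
asymptotically \cite[Theorem~5.3]{Nie14}. Termination is proved in
\cite[Theorem~5.5(ii)]{Nie14} under a discriminant condition on $(h,g_B)$ and the
hypothesis that
\begin{equation}\label{hyp}
\text{\eqref{D} has a maximizer $p^*$ with }R-p^*\in I(h)+Q(g_B).
\end{equation}
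It is argued there that \eqref{hyp} is very likely to hold, but this is not
proved.

The closest later result is by Huang, Nie and Yuan \cite[Theorem~3.2]{HNY}, for
generalized moment problems. They obtain finite convergence and flat truncation
when the constraint qualification, strict complementarity and second order
sufficiency hold at every zero of $R-p^*$ in $K$. This builds on work of Marshall
\cite{Mar} and Nie \cite{NieOpt}. For ordinary polynomial optimization, which is
the case $\A=\{0\}$, these three conditions are known to be generic
\cite{NieOpt,LeePham,HMS25}. For general $\A$ those results do not apply, because
$p^*$ depends on $R$. Indeed $R-p^*$ typically has many zeros in $K$, whereas a
generic polynomial has a single minimizer. Huang, Nie and Yuan therefore ask
whether finite convergence holds outside a null set of input data, and they
conjecture that it does \cite[Section~6]{HNY}. Recently, Halaseh, Magron and
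Skomra \cite{HMS26} proved dual attainment, for the measure problem and for its
relaxations, at relative interior points of the moment cone. That result does not
give exactness at a finite order.

Finite procedures of other kinds exist, such as quantifier elimination
\cite{BR} or, for interior points, inner approximations of the cone \cite{Las}.
Our subject is the flat extension hierarchy \eqref{SDR} itself.

\subsection{Contributions}

We say that $K$ is \emph{regular} if, at every $u\in K$, the gradients of all the
$h_i$ and of those $g_j$ with $g_j(u)=0$ are linearly independent. The redundant
ball constraint is not counted. Regularity holds for almost all $(h,g)$, by Sard's
theorem. It holds for the usual descriptions of balls, boxes, spheres, half
spheres and simplices. For regular $K$ we prove the following
(Theorem~\ref{thm:main}).

\begin{itemize}
\item[i)] Let $d\ge m+2$. For \emph{every} $y$ in the relative interior of
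$\sR_\A(K)$, the algorithm stops for all $R\in\intr\Sigma_{n,d}$ outside an
algebraic hypersurface. When $m$ is even, this covers the default degree.
\item[ii)] Let $d=m+1$. The same holds for all such $y$ outside a proper
algebraic subset.
\item[iii)] For boundary points $y$, the same conclusions hold whenever
\eqref{D} has a maximizer. Thus the membership condition in \eqref{hyp} can be
dropped.
\end{itemize}

Consequently, if $\re[x]_\A$ is $K$-full and $d\ge m+2$, the algorithm solves the
problem with probability one for every $y$ off the relative boundary of the cone
(Corollary~\ref{cor:decide}). None of regularity, $K$-fullness and the exclusion
of the boundary can be omitted (Examples~\ref{ex:reg} and \ref{ex:full},
Theorem~\ref{thm:horn}). Example~\ref{ex:full} settles a question left open in
\cite[Remark~5.6]{Nie14}. For the question of \cite{HNY}, the answer depends on the
degrees (Corollary~\ref{cor:gmp} and Example~\ref{ex:gmp}).

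The main step is to show that, for generic $R$, some maximizer of \eqref{D}
satisfies the optimality conditions at all zeros of $R-p^*$. We differentiate a
semialgebraic family of maximizers, which is a familiar device in genericity
proofs (cf.\ \cite{BDL}). The new point is that the derivatives lie in an ideal.
This lets us multiply by $\|x-u\|_2^2$, and a positivity argument then removes the
degeneracy at each zero $u$.

Section~\ref{sec:back} collects the background. Section~\ref{sec:cert} proves the
genericity theorem for \eqref{D}. Section~\ref{sec:cvg} derives termination, and
Section~\ref{sec:appl} contains the applications.

\section{Backgrounds}\label{sec:back}

\noindent{\bf Notation.}
We write $\re[x]_t$ for the polynomials of degree at most $t$, and $\N^n_t$ for
their exponents. The vectors of monomials at a point $u$ are $[u]_t$ and $[u]_\A$.
With $g_0:=1$,
\begin{gather*}
I_{2k}(h):=\Big\{\sum_i\phi_ih_i:\ \deg(\phi_ih_i)\le2k\Big\},\\
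Q_k(g):=\Big\{\sum_{j\ge0}\sigma_jg_j:\ \sigma_j\text{ is a sum of squares},\
\deg(\sigma_jg_j)\le2k\Big\}.
\end{gather*}
Their unions over $k$ are $I(h)$ and $Q(g)$. The integer $d_K$ is the maximum of
$1$ and all $\lceil\deg h_i/2\rceil$, $\lceil\deg g_j/2\rceil$.

\subsection{Flat truncations and duality}\label{ssec:flat}

For $w\in\cC_k$ and $t\le k$, the moment matrix $M_t(w)\succeq0$ is the matrix of
the quadratic form $f\mapsto\ip{f^2}{w}$ on $\re[x]_t$. If $d_K\le t\le k$ and
\[
\rank M_{t-d_K}(w)=\rank M_t(w),
\]
the truncation $w|_{2t}$ is called \emph{flat}. By a theorem of Curto and Fialkow
\cite{CF}, a flat truncation has a unique representing measure on $K$, and this
measure is finitely atomic.

\begin{prop}[{\cite[Proposition~3.6]{Nie14}}]\label{prop:dual}
Let $y\in\sR_\A(K)$ and let $R$ be positive on $K$. Then \eqref{P} has a
minimizer, and \eqref{P} and \eqref{D} have the same optimal value. If $y$ is in
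the relative interior of $\sR_\A(K)$, then \eqref{D} has a maximizer.
\end{prop}

The last assertion is stated in \cite{Nie14} for those $y$ with $\ip{p}{y}>0$
whenever $p\in\re[x]_\A$ is nonnegative and not identically zero on $K$. Relative
interior points have this property. Every $R\in\intr\Sigma_{n,d}$ is positive on
$\re^n$. For such $R$ the sublevel sets of \eqref{SDR} are compact, so
\eqref{SDR} has a minimizer whenever it is feasible
(cf.\ \cite[Proposition~5.1]{Nie14}).

In the examples we use that $Q_k(g)$ is closed if $\{g\ge0\}$ has nonempty
interior \cite[Proposition~2.6]{PS}.

\subsection{Nondegenerate zeros}

Let $K$ be regular, and let $q$ be a polynomial that is nonnegative on $K$. A zero
$u\in K$ of $q$ minimizes $q$ on $K$, so it has unique Lagrange multipliers. We
call $u$ \emph{nondegenerate} if strict complementarity and second order
sufficiency hold there. That is, the multipliers of the active $g_j$ are positive,
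and the Hessian of the Lagrangian is positive definite on the orthogonal
complement of the gradients of all active constraints.

Squared slack variables turn these two conditions into one. Let
$g_{j_1},\dots,g_{j_l}$ be the inequalities active at $u\in K$. Choose an affine
map $\pi$ with $\pi(u)=0$ such that $\Psi:=(h,g_{j_1},\dots,g_{j_l},\pi)$ is a
local diffeomorphism of $\re^n$ at $u$. For $(s,\tau)$ near $0$, put
\[
\varphi(s,\tau):=\Psi^{-1}(0,s_1^2,\dots,s_l^2,\tau).
\]
We call $\varphi$ a \emph{chart} at $u$. It is smooth, it takes values in $K$, and
it maps neighborhoods of $0$ onto neighborhoods of $u$ in $K$.

\begin{lem}\label{lem:chart}
Let $q\ge0$ on $K$, let $u\in K$ be a zero of $q$, and let $\varphi$ be a chart at
$u$. Then $\nabla(q\circ\varphi)(0)=0$ and $\nabla^2(q\circ\varphi)(0)\succeq0$.
The zero $u$ is nondegenerate if and only if this Hessian is positive definite.
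\end{lem}

\begin{proof}
The origin is a local minimizer of $q\circ\varphi$, which gives the first claim.
Let $F(t,\tau):=q(\Psi^{-1}(0,t,\tau))$. The numbers $\partial F/\partial t_j(0)$
are the multipliers of the active inequalities. The matrix $\nabla^2_\tau F(0)$
represents the Hessian of the Lagrangian on the orthogonal complement above
(cf.\ the proof of \cite[Theorem~3.1]{NieOpt}). The Hessian of $q\circ\varphi$ at
$0$ is block diagonal, with the scalar blocks $2\,\partial F/\partial t_j(0)$ and
the block $\nabla_\tau^2F(0)$.
\end{proof}

\begin{lem}\label{lem:pert}
Let $q\ge0$ on $K$, with zero set $Z\subseteq K$. Let $u_1,\dots,u_r\in Z$, with
charts $\varphi_i$. Suppose that a polynomial $f$ is positive on
$Z\setminus\{u_1,\dots,u_r\}$, and that for each $i$
\[
f(u_i)=0,\qquad\nabla(f\circ\varphi_i)(0)=0,\qquad
\nabla^2(f\circ\varphi_i)(0)\succ0\ \text{ on }\ker\nabla^2(q\circ\varphi_i)(0).
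\]
Then, for all small $\eps>0$, the polynomial $q+\eps f$ is nonnegative on $K$. Its
zeros in $K$ are $u_1,\dots,u_r$, and they are nondegenerate.
\end{lem}

\begin{proof}
If $H\succeq0$ and a symmetric matrix $G$ is positive definite on $\ker H$, then
$H+\eps G\succ0$ for small $\eps>0$. So there is $\eps_0>0$ such that every
$(q+\eps_0f)\circ\varphi_i$ has a positive definite Hessian at $0$. Hence $Z$ has
an open neighborhood $O$ in $K$ with $q+\eps_0f>0$ on
$O\setminus\{u_1,\dots,u_r\}$. For $0<\eps\le\eps_0$, the polynomial $q+\eps f$ is
a convex combination of $q$ and $q+\eps_0f$, so it inherits both properties. On
the compact set $K\setminus O$ we have $q>0$, and hence $q+\eps f>0$ for small
$\eps$.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.1]{NieOpt}}]\label{thm:MN}
Let $K$ be regular. Suppose that $q\ge0$ on $K$ and that all its zeros in $K$ are
nondegenerate. Then there is $k_0$ with $q+\eps\in I_{2k_0}(h)+Q_{k_0}(g_B)$ for
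all $\eps>0$. In particular, $\ip{q}{w}\ge0$ for all $w\in\cC_k$ and $k\ge k_0$.
\end{theorem}

To obtain this form, apply the cited theorem to $h$ and
$(g,\rho^2+1-\|x\|_2^2)$. The added constraint is never active, it makes the
quadratic module archimedean, and the truncated modules lie in those of $g_B$.
If $q$ has no zero in $K$, use Putinar's theorem \cite{Put} instead.

\subsection{Semialgebraic sets}

We use the following standard facts \cite[Chapters~2, 4, 6 and 7]{vdD}.
A semialgebraic set with empty interior lies in the zero set of a nonzero
polynomial. A semialgebraic family of nonempty sets has a semialgebraic selection.
A semialgebraic map on an open set is $C^1$ on a dense open subset. If a
semialgebraic map has image of dimension at most $a$ and fibers of dimension at
most $b$, then its domain has dimension at most $a+b$.

\section{Properties of dual certificates}\label{sec:cert}

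In this section $K$ is regular, $W$ is an arbitrary subspace of $\re[x]_m$, and
$V:=\re[x]_d$ with $d>m$. The degree $d$ need not be even. Let $\delta_u\in W^*$
be the evaluation at $u$, and let $L:=\spn\{\delta_u:u\in K\}$. For
$W=\re[x]_\A$ we have $W^*=\re^\A$, $\delta_u=[u]_\A$ and $L=\spn\sR_\A(K)$.

A \emph{dual certificate} for $(R,y)\in V\times L$ is a polynomial $p\in W$ such
that $q:=R-p$ is nonnegative on $K$ and
\begin{equation}\label{atoms}
y=c_1\delta_{u_1}+\dots+c_r\delta_{u_r}
\end{equation}
for some $c_i>0$ and some distinct zeros $u_i\in K$ of $q$. The case $r=0$ is
allowed. By Carath\'eodory's theorem we may take $r\le\dim W$. We call the
certificate \emph{nondegenerate} if \eqref{atoms} can be chosen so that
\begin{itemize}
\item $u_1,\dots,u_r$ are all the zeros of $q$ in $K$, and each is nondegenerate;
\item $\delta_{u_1},\dots,\delta_{u_r}$ are linearly independent in $W^*$.
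\end{itemize}
Let $\sB\subseteq V\times L$ be the set of pairs that have a dual certificate but
no nondegenerate one. It is defined by a first order formula, so it is
semialgebraic.

\begin{theorem}\label{thm:gen}
{\rm(i)} If $d\ge m+2$, then for every $y\in L$ the set $\{R:(R,y)\in\sB\}$ has
empty interior in $V$.

{\rm(ii)} If $d\ge m+1$, then $\sB$ has empty interior in $V\times L$.
\end{theorem}

The proof occupies the rest of this section. Put $Y:=\{y\}$ in case (i) and
$Y:=L$ in case (ii). Suppose, for a contradiction, that $\sB$ contains a nonempty
open subset $U$ of $V\times Y$.

\subsection{Derivatives of a family of certificates}

For each $\omega=(R,y)\in U$ select, semialgebraically, a certificate $p(\omega)$
together with weights $c_i(\omega)>0$ and atoms $u_i(\omega)$ as in
\eqref{atoms}, with $r\le\dim W$. Put $q(\omega):=R-p(\omega)$. After shrinking
$U$, we may assume that $r$ is constant, that the set of constraints active at
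each $u_i(\omega)$ is constant, and that all these maps are $C^1$.

Fix $\omega_0\in U$, and write $q,c_i,u_i$ for the values at $\omega_0$. Let $Z$
be the zero set of $q$ in $K$. It contains the atoms $u_i$, but it may be larger.
Let $\varphi_i$ be a chart at $u_i$. Since the active sets are constant,
$u_i(\omega)=\varphi_i(\xi_i(\omega))$ near $\omega_0$, where
$\xi_i(\omega):=(0,\pi_i(u_i(\omega)))$ is $C^1$ and $\xi_i(\omega_0)=0$.

For a polynomial $f$, let $\nabla_if$ and $\nabla_i^2f$ be the gradient and the
Hessian of $f\circ\varphi_i$ at $0$. Put
\[
H_i:=\nabla_i^2q\succeq0,\qquad N_i:=\ker H_i,\qquad
T_i:=D^3(q\circ\varphi_i)(0).
\]
For $\eta\in N_i$, the nonnegative function $t\mapsto q(\varphi_i(t\eta))$ is
$O(t^3)$, so its third derivative vanishes at $0$. By polarization,
\begin{equation}\label{T0}
T_i=0\quad\text{on }N_i\times N_i\times N_i .
\end{equation}

Define the ideal
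\[
\cI:=\{f\in\re[x]:\ f(u_i)=0,\ \nabla_if\in\range H_i\ \ (i=1,\dots,r)\}.
\]
For $f\in\cI$, let $\nu_i(f)$ be the unique vector in $\range H_i$ with
$H_i\nu_i(f)=\nabla_if$. Let $\Lambda_i(f)$ be the symmetric bilinear form on
$N_i$ given by
\[
\Lambda_i(f)[\eta,\eta']:=\eta^T(\nabla_i^2f)\,\eta'-T_i[\nu_i(f),\eta,\eta'].
\]
Both are linear in $f$. Since $f(u_i)=0$ and $\nabla_if\perp N_i$, the product
rule gives
\begin{equation}\label{module}
\nu_i(\ell f)=\ell(u_i)\,\nu_i(f),\qquad
\Lambda_i(\ell f)=\ell(u_i)\,\Lambda_i(f)\qquad(\ell\in\re[x],\ f\in\cI).
\end{equation}
Therefore
\[
\cJ:=\{f\in\cI:\ f|_Z=0,\ \Lambda_i(f)=0\ \ (i=1,\dots,r)\}
\]
is an ideal as well. Finally, define a positive semidefinite bilinear form on
$\cI$ by
\[
E(f,f'):=\sum_{i=1}^rc_i\,\nu_i(f)^TH_i\,\nu_i(f').
\]
Note that $E(f,f)=0$ if and only if all $\nu_i(f)$ vanish.

A \emph{direction} is a pair $(f,z)$ with $f\in V$, where $z=0$ in case (i) and
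$z\in L$ in case (ii). Given a direction, a dot denotes the derivative at $t=0$
along $\omega_0+t(f,z)$. Thus
\begin{equation}\label{split}
f=\dot p+\dot q,\qquad\dot p\in W,\quad\dot q\in V.
\end{equation}

\begin{lem}\label{lem:der}
For every direction $(f,z)$ we have $\dot q\in\cJ$, and
\begin{equation}\label{orth}
E(p',\dot q)=-\ip{p'}{z}\qquad\text{for all }p'\in W\cap\cI.
\end{equation}
\end{lem}

\begin{proof}
For $u\in Z$, the function $\omega\mapsto q(\omega)(u)$ is nonnegative and
vanishes at $\omega_0$. Hence $\dot q(u)=0$.

The point $\xi_i(\omega)$ is a local minimizer of $q(\omega)\circ\varphi_i$, so the
gradient vanishes there. Differentiating this identity gives
\begin{equation}\label{grad}
\nabla_i\dot q+H_i\dot\xi_i=0 .
\end{equation}
Thus $\dot q\in\cI$ and $\dot\xi_i+\nu_i(\dot q)\in N_i$.

Let $\eta\in N_i$. The function
$\omega\mapsto\eta^T\nabla^2(q(\omega)\circ\varphi_i)(\xi_i(\omega))\,\eta$ is
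nonnegative and vanishes at $\omega_0$. So its derivative is zero:
\[
\eta^T(\nabla_i^2\dot q)\,\eta+T_i[\dot\xi_i,\eta,\eta]=0.
\]
By \eqref{T0}, we may replace $\dot\xi_i$ here by $-\nu_i(\dot q)$. Hence
$\Lambda_i(\dot q)=0$, and $\dot q\in\cJ$.

Now fix $p'\in W\cap\cI$ and differentiate the identity
$\ip{p'}{y}=\sum_ic_i(\omega)\,p'(\varphi_i(\xi_i(\omega)))$. Using $p'(u_i)=0$
and \eqref{grad}, we get
\[
\ip{p'}{z}=\sum_ic_i\,(\nabla_ip')^T\dot\xi_i
=\sum_ic_i\,\nu_i(p')^TH_i\dot\xi_i=-E(p',\dot q).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:ideal}
We have $\re[x]=W+\cJ$, and the ideal $\cJ$ is generated by $V\cap\cJ$. The
evaluations $\delta_u$ $(u\in Z)$ are linearly independent in $W^*$. In
particular, $Z$ is finite.
\end{lem}

\begin{proof}
Let $\cJ'$ be the ideal generated by $V\cap\cJ$. By \eqref{split} and
Lemma~\ref{lem:der}, $V\subseteq W+\cJ'$. Since $d>m$, we have $x_jW\subseteq V$
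for all $j$. So the space $W+\cJ'$ contains $1$ and is closed under multiplication
by every $x_j$. It therefore equals $\re[x]$.

If $f\in\cJ$ is written as $p'+f'$ with $p'\in W$ and $f'\in\cJ'$, then
$p'\in W\cap\cJ\subseteq\cJ'$. Hence $\cJ=\cJ'$.

Polynomials take arbitrary values on any finite subset of $Z$, and $\cJ$ vanishes
on $Z$. So $W$ also takes arbitrary values on any such subset.
\end{proof}

\subsection{Removing the degeneracy}

For $u\in Z$, choose a polynomial $\chi_u$ that equals $1$ at $u$ and vanishes on
the rest of $Z$. Put
\[
f_u:=\begin{cases}
\chi_u^3\,\Big(\|x-u\|_2^2+\sum_{j:\,g_j(u)=0}g_j\Big)&\text{if $u$ is an atom},\\
\chi_u^3&\text{otherwise}.
\end{cases}
\]
Then $f_u$ vanishes to third order on $Z\setminus\{u\}$. If $u=u_i$, then
\[
(f_u\circ\varphi_i)(s,\tau)=\|s\|_2^2+\|D_\tau\varphi_i(0)\tau\|_2^2
+\text{higher order terms},
\]
and $D_\tau\varphi_i(0)$ is injective. Consequently $f_u\in\cI$, and
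\begin{equation}\label{fu}
\nu_i(f_u)=0\ \text{ for all }i,\qquad
\Lambda_i(f_u)=0\ \text{ if }u_i\ne u,\qquad
\Lambda_i(f_u)\succ0\ \text{ if }u_i=u.
\end{equation}
The polynomials $f_u$ would remove the degeneracy of $q$, but they need not lie in
$W$. The next lemma replaces them by elements of $W$.

\begin{lem}\label{lem:key}
For each $u\in Z$ there is $p_u\in W$ such that $p_u-f_u\in\cJ$ and
$\nu_i(p_u)=0$ for all $i$.
\end{lem}

\begin{proof}
The affine space $W\cap(f_u+\cJ)$ is nonempty by Lemma~\ref{lem:ideal}, and it
lies in $\cI$. A positive semidefinite quadratic form attains its minimum on a
finite dimensional affine space. Let $p_u$ minimize $E(p',p')$ over
$p'\in W\cap(f_u+\cJ)$. Then
\begin{equation}\label{minimal}
E(p_u,W\cap\cJ)=0.
\end{equation}

\emph{Case} (ii). Take a direction $(0,z)$. Then $\dot q=-\dot p\in W\cap\cJ$, so
\eqref{orth} and \eqref{minimal} give $\ip{p_u}{z}=0$. This holds for all
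$z\in L$, so $p_u$ vanishes on $K$. Hence all $\nu_i(p_u)$ are zero.

\emph{Case} (i). Let $f\in V\cap\cJ$ and take the direction $(f,0)$. In
\eqref{split} we have $\dot q\in\cJ$, so $\dot p\in W\cap\cJ$. By \eqref{orth} and
\eqref{minimal}, $E(p_u,\dot q)=E(p_u,\dot p)=0$. Thus
\begin{equation}\label{VJ}
E(p_u,V\cap\cJ)=0.
\end{equation}
Let $\ell:=\|x-u\|_2^2$. The product $\ell f_u$ vanishes on $Z$, and it lies in
$\cJ$ by \eqref{module} and \eqref{fu}. Hence
$\ell p_u=\ell f_u+\ell(p_u-f_u)\in\cJ$. Its degree is at most $m+2\le d$. So
\eqref{VJ} and \eqref{module} give
\[
0=E(p_u,\ell p_u)=\sum_{i=1}^rc_i\,\|u_i-u\|_2^2\;\nu_i(p_u)^TH_i\,\nu_i(p_u).
\]
Every term is nonnegative. Therefore $\nu_i(p_u)=0$ whenever $u_i\ne u$.

It now follows from \eqref{module} that $E(p_u,\ell'f)=\ell'(u)E(p_u,f)$ for all
$\ell'\in\re[x]$ and $f\in\cI$. Since $V\cap\cJ$ generates $\cJ$, the identity
\eqref{VJ} extends to $E(p_u,\cJ)=0$. Finally, by \eqref{fu},
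\[
E(p_u,p_u)=E(p_u,f_u)+E(p_u,p_u-f_u)=0.
\]
So all $\nu_i(p_u)$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\hat p:=\sum_{u\in Z}p_u\in W$. By Lemma~\ref{lem:key} and \eqref{fu},
\[
\hat p(u_i)=0,\qquad\nabla_i\hat p=0,\qquad
(\nabla_i^2\hat p)|_{N_i}=\Lambda_i(\hat p)=\Lambda_i(f_{u_i})\succ0 ,
\]
and $\hat p=1$ at every point of $Z$ that is not an atom. By
Lemma~\ref{lem:pert}, for small $\eps>0$ the polynomial $q+\eps\hat p$ is
nonnegative on $K$, its zeros are $u_1,\dots,u_r$, and they are nondegenerate. The
$\delta_{u_i}$ are independent by Lemma~\ref{lem:ideal}. So
$p(\omega_0)-\eps\hat p$ is a nondegenerate certificate for $\omega_0$. This
contradicts $\omega_0\in\sB$.
\end{proof}

\section{Convergence Analysis}\label{sec:cvg}

We return to $W=\re[x]_\A$ and even $d>m$, and we put
\[
t_0:=\max\{m+d_K,\ d/2\}.
\]

\subsection{Finite convergence}

That optimality conditions imply flat truncation is known \cite{BM,HNY}. We
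include a short proof for our setting, which also identifies the order of the
truncation.

\begin{prop}\label{prop:flat}
Let $K$ be regular, and suppose that $(R,y)$ has a nondegenerate dual
certificate. Then \eqref{P} has a unique minimizer $\mu^*$, with at most $|\A|$
atoms. For all large $k$, the relaxation \eqref{SDR} attains the optimal value of
\eqref{P}. Moreover, for each of its minimizers $w$, the truncation $w|_{2t_0}$ is
flat and is represented by $\mu^*$.
\end{prop}

\begin{proof}
Let $p$ be the certificate and $q:=R-p$. Let $\mu^*$ be the measure with the atoms
$u_i$ and weights $c_i$ of \eqref{atoms}. Each $\mu\in meas(y,K)$ satisfies
$\int R\,d\mu=\ip{p}{y}+\int q\,d\mu$. If $\int q\,d\mu=0$, then $\mu$ is supported
on the $u_i$, and so $\mu=\mu^*$ by the independence of the $\delta_{u_i}$. Thus
$\mu^*$ is the unique minimizer, the optimal value is $\ip{p}{y}$, and
$r\le|\A|$.

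Let $f_1,\dots,f_l$ be a basis of the polynomials in $\re[x]_{t_0}$ that vanish at
all $u_i$, and let $\sigma:=\sum_jf_j^2$. Apply Lemma~\ref{lem:pert} with
$f=-\sigma$; the kernels there are zero. For some $\eps>0$, the polynomial
$q-\eps\sigma$ is nonnegative on $K$ and has only nondegenerate zeros. By
Theorem~\ref{thm:MN}, for large $k$ every feasible $w$ of \eqref{SDR} satisfies
\[
\ip{R}{w}-\ip{p}{y}=\ip{q}{w}\ge\eps\ip{\sigma}{w}\ge0 .
\]
The moments of $\mu^*$ give equality. So every minimizer $w$ has
$\ip{q}{w}=\ip{\sigma}{w}=0$, and hence $f_j\in\ker M_{t_0}(w)$ for all $j$.

The independence of the $\delta_{u_i}$ gives
$\re[x]_{t_0}=W+\spn\{f_1,\dots,f_l\}$. Therefore
$\rank M_{t_0}(w)=\rank M_m(w)$. Since $m\le t_0-d_K$, the truncation $w|_{2t_0}$
is flat. Its measure $\mu$ lies in $meas(y,K)$, and
$\int q\,d\mu=\ip{q}{w}=0$ because $2t_0\ge d$. So $\mu=\mu^*$.
\end{proof}

The following is the main result of the paper.

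\begin{theorem}\label{thm:main}
Let $K$ be regular, let $d>m$ be even, and let $y\in\sR_\A(K)$. If $d=m+1$, assume
in addition that $y$ avoids a certain proper algebraic subset of
$\spn\sR_\A(K)$, which depends only on $\A,h,g$. Then there is a nonzero polynomial
$\Theta$ on $\re[x]_d$ such that the following hold for every
$R\in\intr\Sigma_{n,d}$ with $\Theta(R)\ne0$.
\begin{itemize}
\item[(i)] Suppose that \eqref{D} has a maximizer. Then \eqref{P} has a unique
minimizer $\mu^*$, with at most $|\A|$ atoms. For all large $k$, every minimizer
$w$ of \eqref{SDR} has the flat truncation $w|_{2t_0}$, whose measure is $\mu^*$.
In particular, the algorithm stops and returns a representing measure for $y$.
\item[(ii)] If $y$ is in the relative interior of $\sR_\A(K)$, the conclusions of
{\rm(i)} hold with no further hypothesis.
\end{itemize}
\end{theorem}

\begin{proof}
If $d\ge m+2$, Theorem~\ref{thm:gen}(i) gives a nonzero polynomial $\Theta$ that
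vanishes on $\{R:(R,y)\in\sB\}$. If $d=m+1$, Theorem~\ref{thm:gen}(ii) gives a
nonzero polynomial $\tilde\Theta$ on $V\times L$ that vanishes on $\sB$. The
vectors $y$ with $\tilde\Theta(\cdot,y)\equiv0$ form a proper algebraic subset of
$L$. For any other $y$, take $\Theta:=\tilde\Theta(\cdot,y)$. In both cases,
$\Theta(R)\ne0$ implies $(R,y)\notin\sB$.

(i) Let $p$ be a maximizer of \eqref{D}. By Proposition~\ref{prop:dual}, there is
$\mu\in meas(y,K)$ with $\int(R-p)\,d\mu=0$. So $\mu$ is carried by the compact
zero set of $R-p$ in $K$. Hence $y$ is a conic combination of evaluations at points
of that set, and $p$ is a dual certificate. Since $(R,y)\notin\sB$, there is a
nondegenerate certificate. Now apply Proposition~\ref{prop:flat}.

(ii) By Proposition~\ref{prop:dual}, the problem \eqref{D} has a maximizer.
\end{proof}

In \cite{Nie14} the objective is $R=\|G[x]_{d/2}\|_2^2$, with $G$ a square
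Gaussian matrix. This map from matrices onto $\Sigma_{n,d}$ is polynomial. So,
with probability one, $R\in\intr\Sigma_{n,d}$ and $\Theta(R)\ne0$.

\begin{cor}\label{cor:decide}
Let $K$ be regular, let $\re[x]_\A$ be $K$-full, and let $d\ge m+2$ be even.
\begin{itemize}
\item[(i)] For every $y\in\re^\A$ that is not on the relative boundary of
$\sR_\A(K)$, the algorithm stops with probability one and gives the correct
answer.
\item[(ii)] Let $N:=|\A|+1$. Almost every tuple
$(R_1,\dots,R_N)\in\Sigma_{n,d}^N$ has the following property: for every $y$ as in
{\rm(i)}, the algorithm stops with at least one of the objectives $R_j$.
\end{itemize}
\end{cor}

\begin{proof}
(i) Either way of stopping gives a correct answer \cite[Proposition~4.1]{Nie14}.
For $y$ in the relative interior, use Theorem~\ref{thm:main}. For
$y\notin\sR_\A(K)$, the relaxation \eqref{SDR} is infeasible for all large $k$ and
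all $R$, by \cite[Theorem~5.5(i)]{Nie14}.

(ii) By Theorem~\ref{thm:gen}(i), the semialgebraic set
\[
\{(y,R_1,\dots,R_N):\ (R_j,y)\in\sB\text{ for all }j\}
\]
has dimension at most $|\A|+N(\dim V-1)<N\dim V$. So its projection to $V^N$ is a
null set. Take a tuple in $(\intr\Sigma_{n,d})^N$ outside this projection. For each
relative interior point $y$, some $(R_j,y)$ lies outside $\sB$, and the proof of
Theorem~\ref{thm:main} applies to it.
\end{proof}

\begin{remark}
Part (ii) removes the randomness: a single list of objectives, run in parallel,
serves all inputs off the boundary. We do not obtain a bound on the stopping order
$k$. We also do not know whether the exceptional set of $y$ in
Theorem~\ref{thm:main} is needed when $d=m+1$. It can always be avoided by taking
$d=m+3$.
\end{remark}

\subsection{The role of the assumptions}

We first show that regularity cannot be omitted. The obstruction is the familiar
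failure of the first order optimality condition
(cf.\ \cite[Proposition~3.4]{NieOpt}).

\begin{exm}\label{ex:reg}
Describe $K=[0,1]$ by $g=x^3(1-x)$, and take $\A=\{0\}$, $y=1$ and $d=2$. An open
set of $R\in\Sigma_{1,2}$ has $R'>0$ on $K$. For these $R$, the optimal value of
\eqref{P} is $R(0)$. Every element of $Q(g_B)$ that vanishes at $0$ has zero
derivative there. So $R-R(0)$ is not in the closed cone $Q_k(g_B)$, and there is
$w\in\cC_k$ with $\ip{R-R(0)}{w}<0$. The point $(w+[0]_{2k})/(w_0+1)$ is feasible
for \eqref{SDR} and has value less than $R(0)$. A flat truncation of a minimizer
would have $2t\ge d$, and would give a measure with a value below $R(0)$. So the
algorithm never stops.
\end{exm}

For the remaining examples, note the identity
\begin{equation}\label{ball}
1-\|x\|_2^2=\Big(1-\sum_ix_i\Big)+\sum_i\big(x_i(1-x_i)^2+x_i^2(1-x_i)\big).
\end{equation}
Since $1-x_i=(1-\sum_jx_j)+\sum_{j\ne i}x_j$, it shows that the quadratic module
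of a standard simplex is archimedean. It also shows that adding the ball
constraint does not change that module. The next fact is well known
(cf.\ \cite[Section~3]{LV}).

\begin{lem}\label{lem:tri}
If affine functions $g=(g_1,g_2,g_3)$ define a triangle in $\re^2$, then
$g_1g_2\notin Q(g)$.
\end{lem}

\begin{proof}
Suppose that $g_1g_2=\sigma_0+\sum_j\sigma_jg_j$ with sums of squares $\sigma_j$.
Expand at the vertex $g_1=g_2=0$, where $g_3>0$. The constant terms show that
$\sigma_0$ and $\sigma_3$ vanish at the vertex, hence to second order. The linear
terms then show the same for $\sigma_1$ and $\sigma_2$. So the quadratic part of
the right side is positive semidefinite, but $g_1g_2$ is indefinite.
\end{proof}

In \cite[Remark~5.6]{Nie14} it is left open whether, without $K$-fullness,
\eqref{SDR} must become infeasible when $y\notin\sR_\A(K)$. The answer is no.

\begin{exm}\label{ex:full}
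Let $g=(x_1,x_2,1-x_1-x_2)$, $\A=\{(1,1)\}$ and $y=-1$. The set $K$ is regular, and
$y$ lies outside the closed cone $\sR_\A(K)=[0,\infty)$. By \eqref{ball} and
Lemma~\ref{lem:tri}, $x_1x_2$ is not in the closed cone $Q_k(g_B)$. So some
$w\in\cC_k$ has $w_{(1,1)}=-1$. Thus \eqref{SDR} is feasible for every $k$, and the
algorithm never stops.
\end{exm}

\section{Applications}\label{sec:appl}

\subsection{Completely positive matrices}

A symmetric matrix $C$ is completely positive if $C=\sum_iu_iu_i^T$ with
$u_i\in\re^n_+$. This is the moment problem with $\A=\{\alpha:|\alpha|=2\}$ and
$y_{e_i+e_j}=C_{ij}$, on the simplex $K$ given by $h=\sum_ix_i-1$ and
$g=(x_1,\dots,x_n)$ \cite[Section~6.1]{Nie14}. The simplex is regular,
$\re[x]_\A$ is $K$-full, and the default degree is $d=4=m+2$. So
Corollary~\ref{cor:decide} gives the following.

\begin{cor}\label{cor:cp}
Let $C$ be any symmetric matrix that is not on the boundary of the completely
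positive cone. With $d=4$, the algorithm stops with probability one. It returns
either a decomposition of $C$ or a proof that none exists.
\end{cor}

The boundary cannot be included. Consider
\[
C:=\begin{bmatrix}8&5&1&1&5\\5&8&5&1&1\\1&5&8&5&1\\1&1&5&8&5\\5&1&1&5&8\end{bmatrix},
\]
a completely positive matrix on the boundary of the cone, due to D\"ur and Still
\cite{DS}.

\begin{theorem}\label{thm:horn}
For this matrix and almost all $R\in\Sigma_{5,4}$, the optimal value of
\eqref{SDR} is strictly smaller than that of \eqref{P} for every $k\ge2$. For these
$R$ the algorithm never stops.
\end{theorem}

We prepare the proof. Indices are taken modulo $5$, and quadratic forms are
identified with their matrices. The vectors $v_i:=e_i+e_{i+1}$ form a basis of
$\re^5$. Write $x=\sum_i\lambda_iv_i$, so that $x_i=\lambda_{i-1}+\lambda_i$. Direct
computation gives
\begin{equation}\label{PC}
\ip{P}{C}=\sum_iP(v_i)+\sum_iP(v_{i-1}+v_i)
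\end{equation}
for every quadratic form $P$. The Horn form
$\Horn:=(\sum_ix_i)^2-4\sum_ix_ix_{i+1}$ satisfies $\Horn v_i=2e_{i+3}$, and
therefore $\Horn=4\sum_i\lambda_i\lambda_{i+2}$. In particular,
$\ip{\Horn}{C}=0$.

We recall why $\Horn\ge0$ on $\re^5_+$, and where it vanishes. Suppose that
$x\ge0$ and that some $\lambda_i$ is negative, say $\lambda_1<0$. Then
$\lambda_2,\lambda_5>0$. We have
\begin{align*}
\Horn/4&=\lambda_3(\lambda_1+\lambda_5)+\lambda_4(\lambda_1+\lambda_2)+\lambda_2\lambda_5\\
&=\lambda_5(\lambda_2+\lambda_3)+\lambda_4(\lambda_1+\lambda_2)+\lambda_1\lambda_3 .
\end{align*}
The first line is positive if $\lambda_3,\lambda_4\ge0$. The second is positive if
$\lambda_3<0$, since then $\lambda_4>0$. The case $\lambda_4<0$ is symmetric. Hence
$\Horn\ge0$ on $\re^5_+$, and its zeros there form the union $S$ of the five cones
$\re_+v_{i-1}+\re_+v_i$. Every measure that represents $C$ is supported in $S$.

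\begin{lem}\label{lem:int}
For every $k\ge2$, the matrix $C$ is an interior point of the cone
$\Gamma_k:=\{w|_\A:w\in\cC_k\}$.
\end{lem}

\begin{proof}
Otherwise there is a nonzero quadratic form $P$ that is nonnegative on $\Gamma_k$
and has $\ip{P}{C}=0$. Then $P\ge0$ on $\re_+^5$, and by \eqref{PC} it vanishes at
all $v_i$ and all $v_{i-1}+v_i$. At a zero $x\ge0$ of $P$, the vector $Px$ is
nonnegative and vanishes on the support of $x$. So every $Pv_i$ is nonnegative.
Using the zeros $v_{i-1}+v_i$ and $v_i+v_{i+1}$, we get $Pv_i=\kappa_ie_{i+3}$. By
symmetry, $\kappa_i=v_{i+2}^TPv_i=v_i^TPv_{i+2}=\kappa_{i+2}$. Hence $P$ is a
positive multiple of $\Horn$.

Thus $\Horn$ lies in the closure of $I_{2k}(h)+Q_k(g_B)$. This cone is closed: it
is the preimage, under the elimination of $x_5$, of a truncated quadratic module of
a full dimensional simplex in $\re^4$. By \eqref{ball}, it follows that
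$\Horn\in I(h)+Q(g)$. But Laurent and Vargas \cite[Section~3]{LV} proved that
$\Horn\notin I(h)+Q(g)$.
\end{proof}

\begin{lem}\label{lem:line}
Let $F:=\sum_i\lambda_{i-1}\lambda_i\lambda_{i+2}$. For $R\in\re[x]_4$ and $t>0$,
the pairs $(R,C)$ and $(R+tF,C)$ cannot both have a dual certificate.
\end{lem}

\begin{proof}
Suppose that $p$ and $p'$ are such certificates, with atomic measures $\mu$ and
$\mu'$. Put $q:=R-p$, $q':=R+tF-p'$ and $P:=p'-p$, so that $q'-q=tF-P$. The cubic
form $F$ vanishes on each plane $\Pi_i:=\spn\{v_{i-1},v_i\}$, and hence on $S$.
Therefore
\[
0\le\int q'\,d\mu=-\ip{P}{C},\qquad0\le\int q\,d\mu'=\ip{P}{C}.
\]
So $\ip{P}{C}=0$, and $q'$ vanishes at the atoms of $\mu$.

By \eqref{PC}, $\int\lambda_{i-1}\lambda_i\,d\mu=1$. So $\mu$ has an atom
$u_i=\alpha_iv_{i-1}+\beta_iv_i$ with $\alpha_i,\beta_i>0$. It lies in the relative
interior of the triangle with vertices $e_{i-1},e_i,e_{i+1}$. Both $q$ and $q'$ are
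minimized at $u_i$, so the derivatives of $tF-P$ along this triangle vanish there.
Also $F(u_i)=P(u_i)=0$, so the radial derivative vanishes by Euler's identity.
Hence
\begin{equation}\label{partials}
\frac{\partial P}{\partial x_j}(u_i)=t\,\frac{\partial F}{\partial x_j}(u_i)
\qquad(j=i-1,\,i,\,i+1).
\end{equation}

Since $F=0$ on $\Pi_i$, the restriction of $P$ to $\Pi_i$ has a double zero at
$u_i$. So it equals $\gamma_i(\beta_i\lambda_{i-1}-\alpha_i\lambda_i)^2$ for some
$\gamma_i\in\re$. From $\gamma_i\alpha_i^2=P(v_i)=\gamma_{i+1}\beta_{i+1}^2$, all
$\gamma_i$ have the same sign. Then all terms in \eqref{PC} have the same sign, and
their sum is zero. Hence all $\gamma_i$ vanish, and
$P=\sum_j\pi_j\lambda_j\lambda_{j+2}$ for some $\pi_j\in\re$.

Now use $2e_i=v_i-v_{i+1}+v_{i+2}-v_{i+3}+v_{i+4}$, and put
$\eta_i:=\pi_{i+2}-\pi_{i+4}$. The equation \eqref{partials} with $j=i$ becomes
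\[
\alpha_i\eta_i-\beta_i\eta_{i+1}=t\,\alpha_i\beta_i>0\qquad(i=1,\dots,5).
\]
So $\eta_i\le0$ implies $\eta_{i+1}<0$. Hence the $\eta_i$ are all negative or all
positive. This contradicts $\sum_i\eta_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horn}]
The set of $R$ for which $(R,C)$ has a dual certificate is semialgebraic. By
Lemma~\ref{lem:line} it has empty interior, so it is a null set. Take
$R\in\intr\Sigma_{5,4}$ outside this set.

For $y'\in\Gamma_k$, let $\vartheta(y')\ge0$ be the optimal value of \eqref{SDR}
with $y'$ in place of $y$. The function $\vartheta$ is finite, convex and
positively homogeneous. By Lemma~\ref{lem:int} it has a subgradient
$p\in\re[x]_\A$ at $C$. Thus $\vartheta(y')\ge\ip{p}{y'}$ on $\Gamma_k$, with
equality at $C$. For $u\in K$ we get $R(u)\ge\vartheta([u]_\A)\ge p(u)$. If
$\vartheta(C)$ were the optimal value of \eqref{P}, then $p$ would be a maximizer of
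\eqref{D}. It would then be a dual certificate, as in the proof of
Theorem~\ref{thm:main}, which is impossible. So $\vartheta(C)$ is strictly smaller
than the optimal value of \eqref{P}.

Finally, \eqref{SDR} is always feasible. Let $w$ be a minimizer. The truncation
$w|_2$ is not flat, because $\rank M_1(w)\ge\rank C=5$. A flat truncation
$w|_{2t}$ with $t\ge2$ would give $\mu\in meas(C,K)$ with
$\int R\,d\mu=\vartheta(C)$, which we have just excluded.
\end{proof}

\subsection{Sums of even powers and standard moment problems}

Writing a form of even degree $m$ as a sum of $m$-th powers of real linear forms is
the moment problem with $\A=\{\alpha:|\alpha|=m\}$ on the half sphere
$\{\|x\|_2^2=1,\ \sum_ix_i\ge0\}$ \cite[Section~6.2]{Nie14}. This set is regular,
and $\re[x]_\A$ is $K$-full. So, with the default degree $d=m+2$, the algorithm
stops with probability one for every form off the boundary of the cone of such
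sums. Corollary~\ref{cor:decide} applies in the same way to the standard truncated
moment problem $\A=\N^n_m$, on any regular compact set $K$.

\subsection{Generalized moment problems}

Let $a_1,\dots,a_l$ be polynomials, and let $0\le l_1\le l$. For $f\in\re[x]_d$ and
$b\in\re^l$, consider the problem over measures $\mu$ on $K$
\begin{equation}\label{GP}
\min\int f\,d\mu\quad\text{s.t.}\quad
\int a_i\,d\mu=b_i\ \ (i\le l_1),\qquad\int a_i\,d\mu\ge b_i\ \ (i>l_1),
\end{equation}
and its dual
\begin{equation}\label{GD}
\max\ b^T\theta\quad\text{s.t.}\quad
f_\theta:=f-\sum_i\theta_ia_i\ge0\text{ on }K,\qquad\theta_i\ge0\ \ (i>l_1).
\end{equation}
The Moment-SOS hierarchy replaces $\mu$ by a vector in the dual cone of
$I_{2k}(h)+Q_k(g)$. The standing assumptions of \cite{HNY} are:
\begin{itemize}
\item[(A)] $I(h)+Q(g)$ is archimedean, \eqref{GP} has a nonzero minimizer,
\eqref{GD} has a maximizer, and $f_\theta>0$ on $K$ for some feasible $\theta$.
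\end{itemize}
They imply that there is no duality gap. Suppose also that $K$ is regular and
that, for some maximizer $\theta$, all zeros of $f_\theta$ in $K$ are
nondegenerate. Then \cite[Theorem~3.2]{HNY} states that the hierarchy has finite
convergence, and that every minimizer of a relaxation of large order has a flat
truncation.

\begin{cor}\label{cor:gmp}
Let $K$ be regular and let $\deg a_i<d$ for all $i$. For all $(f,b)$ outside an
algebraic hypersurface, {\rm(A)} implies finite convergence and flat truncation. If
$\deg a_i\le d-2$ for all $i$, this holds for every $b$ and all $f$ outside a
hypersurface that depends on $b$.
\end{cor}

\begin{proof}
For $S\subseteq\{1,\dots,l\}$, apply Section~\ref{sec:cert} to
$W_S:=\spn\{a_i:i\in S\}$, and call the resulting sets $L_S$ and $\sB_S$. The map
$y\mapsto(\ip{a_i}{y})_{i\in S}$ is linear and injective on $L_S$. Exclude all
$(f,b)$ for which there are $S$ and $y$ with $(f,y)\in\sB_S$ and
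$b_i=\ip{a_i}{y}$ for $i\in S$. By Theorem~\ref{thm:gen}(ii), the excluded set is
semialgebraic with empty interior. If $\deg a_i\le d-2$ for all $i$, then by
Theorem~\ref{thm:gen}(i) so is its section at every $b$.

Suppose that $(f,b)$ is not excluded and that (A) holds. Let $\mu$ and $\theta^*$
be optimizers, and put $S:=\{i:\ i\le l_1\text{ or }\theta_i^*>0\}$. Let $y\in L_S$
be integration against $\mu$. By complementary slackness, $\ip{a_i}{y}=b_i$ for
$i\in S$, and $\sum_i\theta_i^*a_i$ is a dual certificate for $(f,y)$. So there is
a nondegenerate certificate $\sum_{i\in S}\theta_i'a_i$. Put $\theta'_i:=0$ for
$i\notin S$. By weak duality, all certificates take the same value at $y$, so
$b^T\theta'=b^T\theta^*$.

For small $\eps>0$, the vector $\theta:=(1-\eps)\theta^*+\eps\theta'$ satisfies the
sign constraints, so it is a maximizer of \eqref{GD}. Every zero of $f_\theta$ in
$K$ is a common zero of $f_{\theta^*}$ and $f_{\theta'}$. It is nondegenerate by
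Lemma~\ref{lem:chart}. Now \cite[Theorem~3.2]{HNY} applies.
\end{proof}

Since almost all $(h,g)$ give a regular $K$, this confirms generic finite
convergence, under (A), whenever the objective has the highest degree strictly.
Without the gap in degrees the statement is false, even if all the data are
perturbed.

\begin{exm}\label{ex:gmp}
Let $n=2$ and $l=l_1=5$, with no equations $h$. The data are three affine functions
$g_j$, six polynomials $f,a_1,\dots,a_5\in\re[x]_2$, and $b\in\re^5$. When $g$
defines a triangle, let $z_1,\dots,z_5$ be its vertices together with the midpoints
of the edges $g_1=0$ and $g_2=0$. Start from
\begin{gather*}
g=(x_1,\,x_2,\,1-x_1-x_2),\qquad f=g_1g_2,\\
(a_1,\dots,a_5)=(g_1^2,\,g_2^2,\,g_3^2,\,g_1g_3,\,g_2g_3),\qquad
b_i=\sum_ja_i(z_j).
\end{gather*}
Here $g_1g_2,a_1,\dots,a_5$ is a basis of $\re[x]_2$. A quadratic that vanishes at
all $z_j$ is a multiple of $g_1g_2$, so the matrix $(a_i(z_j))$ is invertible.

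Hence, for all nearby data, $K$ is a triangle, the matrix $(a_i(z_j))$ is
invertible, and
\[
f=\kappa\,g_1g_2+\sum_i\theta_ia_i,\qquad b_i=\sum_jc_j\,a_i(z_j)
\]
with $\kappa>0$ and all $c_j>0$. The measure with weights $c_j$ at the points $z_j$
is then optimal for \eqref{GP}, and $\theta$ is optimal for \eqref{GD}. Moreover,
$f+a_1+a_2+a_3>0$ on $K$, and $Q(g)$ is archimedean by \eqref{ball} and an affine
change of coordinates. So (A) holds, and $K$ is regular.

Fix $k\ge1$. By Lemma~\ref{lem:tri} and the closedness of $Q_k(g)$, the dual cone
of $Q_k(g)$ contains a vector $w$ with $\ip{g_1g_2}{w}=-1$. Choose $c'\in\re^5$
with $\sum_jc_j'a_i(z_j)=\ip{a_i}{w}$ for all $i$. For small $\eps>0$, the vector
\[
\eps w+\sum_j(c_j-\eps c_j')\,[z_j]_{2k}
\]
is feasible for the moment relaxation of order $k$. Its value is
$b^T\theta-\eps\kappa$, which is less than the optimal value $b^T\theta$. So finite
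convergence fails on a nonempty open set of data $(f,a,b,g)$ of these degrees. The
question of \cite[Section~6]{HNY}, asked for all degree patterns, therefore has a
negative answer.
\end{exm}

\end{document}
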